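\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{sheetlemma}{Lemma 1.1.1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Int}{int}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Proper actions and Euclidean factors]{On proper actions and Euclidean factors of tame manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the interior of a compact smooth $n$-manifold $\Mb$. We prove that, if $M$ is simply connected and $n\geq 8$, then an infinite finitely generated group can act properly on $M$ only if $M$ is diffeomorphic to a product $N\times\R$. The same holds for every locally compact group that is not locally elliptic. The action is by homeomorphisms and need be neither free nor cocompact. For an arbitrary fundamental group we prove that, if $n-l\geq 6$ and $M$ has homotopy dimension at most $n-l-3$, then $\Z^{l}$ acts properly on $M$ if and only if $\Mb$ is a product with the disc $D^{l}$. Thus Abels' splitting theorem for connected groups has a counterpart for discrete ones. As an application, we characterize the tame manifolds of dimension at least $8$ that are universal covers of manifolds with infinite finitely generated fundamental group.
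\end{abstract}

\maketitle

\section*{Introduction}

A proper action of a non-compact group restricts the topology of the underlying space. The best known restriction, that there are at most two or infinitely many ends, goes back to Hopf \cite{Ho} and Abels \cite{Ab1}. Manoussos and Strantzalos \cite{MS} removed its local connectedness hypothesis for a large class of groups. Such results give necessary conditions only, and they say nothing about a space with one end. For connected groups there is a complete answer: by another theorem of Abels \cite{Ab2}, a proper action of a non-compact connected group splits off a Euclidean factor from the space, and every product $N\times\R$ carries such an action.

The aim of this paper is to obtain the same answer for groups that may be discrete. We work with \emph{tame} manifolds, i.e., interiors $M$ of compact connected smooth manifolds $\Mb$ with non-empty boundary, and write $n=\dim M$. Actions are only assumed to be continuous. A locally compact group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup. For a discrete group this means locally finite. Our main results are the following.

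(1) Let $M$ be tame and simply connected, with $n\geq8$. Some locally compact group that is not locally elliptic acts properly on $M$ if and only if $M$ is diffeomorphic to $N\times\R$ for a smooth manifold $N$ (Theorem \ref{main}).

(2) Let $M$ be tame, with any fundamental group and of homotopy dimension at most $n-l-3$, where $l\geq1$ and $n-l\geq6$. Then $\Z^{l}$ acts properly on $M$ if and only if $\Mb$ is diffeomorphic to $\Nb\times D^{l}$ for a compact manifold $\Nb$. The splitting also follows from a proper action of the fundamental group of any closed aspherical smooth manifold of dimension at least $l$ (Theorem \ref{codim}).

Both results come from one construction (Section 3). Moving a large compact set along a coarse copy of a contractible $k$-manifold in the group, we sweep out a tube in $M$. We show that $\partial\Mb$ is, homologically and in the limit, the $k$-fold fibrewise suspension of the complements of these tubes (Theorem \ref{susp}). These complements can be wild. In (2) we replace them by a finite complex and apply compact surgery. In (1) we replace them by an infinite tower and construct the open manifold $N$ by a locally finite form of homology surgery.

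As an application we answer, for tame manifolds of dimension at least $8$, the first question considered by Geoghegan and Guilbault in \cite{GG}: on which simply connected spaces does $\Z$ act by covering transformations? See Theorem \ref{app}.

Section 2 shows that tameness is needed in (1), and that some bound on the homotopy dimension is needed in (2). We do not settle low dimensions or locally elliptic groups. Nor do we know whether (1) holds for non-simply connected manifolds of homotopy dimension $n-2$ or $n-3$.

The closest earlier work is the following. Wright \cite{Wr} proved that the interior of a compact contractible manifold of dimension at least three with non-simply connected boundary is not a non-trivial covering space. Geoghegan and Guilbault \cite{GG} sharpened his method: if $\Z$ acts by covering transformations on a simply connected one-ended locally compact ANR whose fundamental group at infinity is pro-monomorphic, then that group is stable and free. They also treated $\Z^{2}$. Their models are products of a tree with a line, and (1) says that for tame manifolds products with a line are the only examples. Our construction in 3.4 is a homotopy theoretic form of Wright's ratchet lemma and of the Borel construction used in \cite{GG}.

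For cocompact actions on reductive homogeneous spaces, Kassel, Morita and Tholozan \cite{KMT} recently proved that the sphere bundle at infinity is fibre homotopically trivial. The relation between product decompositions and fibrewise desuspension was developed, in the metastable range, by Klein \cite{Kl}. In the direction opposite to (1), Guilbault \cite{Gu} determined when a product $N\times\R$ is tame.

\section{Preliminaries}

\noindent\textbf{1.1.} An action of a locally compact group $G$ on $M$ is \emph{proper} if the set $\{g\mid gC\cap C\neq\emptyset\}$ is relatively compact for every compact $C\subseteq M$. A metric space is \emph{uniformly contractible} if for every $R$ there is $R'$ such that each $R$-ball contracts in the concentric $R'$-ball.

\para{Definition.} A \emph{$k$-sheet} in $G$, where $k\geq1$, is a connected, complete, uniformly contractible Riemannian $k$-manifold $E$ with a map $E\to G$, $e\mapsto g_{e}$, having the following property: the distance is bounded on a set of pairs $(e,e')$ if and only if the corresponding elements $g_{e}^{-1}g_{e'}$ form a relatively compact set. The map need not be continuous.

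\medskip
The manifold $E$ is contractible, and $E=\R$ if $k=1$. If $G$ has a discrete subgroup isomorphic to the fundamental group of a closed aspherical smooth $k$-manifold, then the universal cover of that manifold gives a $k$-sheet.

\begin{sheetlemma}
A group with a $k$-sheet is not locally elliptic. A group that is not locally elliptic has a $1$-sheet.
\end{sheetlemma}

\begin{proof}
The elements $g_{e}^{-1}g_{e'}$ with $d(e,e')\leq1$ form a relatively compact set, and the group they generate contains all $g_{e}^{-1}g_{e'}$. Since $E$ is unbounded, this proves the first assertion.

For the second, let $S$ be a compact symmetric neighbourhood of $1$ generating a non-compact open subgroup. On this subgroup the word length is unbounded, and it is bounded on compact sets. For each $p$ choose a word geodesic $(g^{p}_{i})_{|i|\leq p}$ with $g_{0}^{p}=1$. As $g_{i}^{p}\in S^{|i|}$, these have a cluster point $(g_{i})_{i\in\Z}$. The length of $g_{i}^{-1}g_{j}$ lies between $|i-j|-1$ and $|i-j|$, so $t\mapsto g_{\lfloor t\rfloor}$ is a $1$-sheet.
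\end{proof}

\noindent\textbf{1.2.} A \emph{tower} is an inverse sequence. A tower of modules is \emph{pro-zero} if each term receives the zero map from a later one. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. A tower $\{H_{j}\}$ is \emph{stable} if it is pro-isomorphic to a constant tower. In that case $\varprojlim H_{j}$ is a retract of $H_{j}$ for large $j$. Stable towers are closed under kernels, cokernels and extensions.

\para{1.3.} Throughout, $M$ is a tame $n$-manifold, $\pi=\pi_{1}M$ and $\Lambda=\Z\pi$. If $Y$ is a space over $M$, then $\widetilde Y$ is the pull-back of the universal cover and $H_{*}(Y;\Lambda)=H_{*}(\widetilde Y)$. Relative groups are formed with mapping cylinders. Put
\[
\delta(M)=\max\{i\mid H^{i}(\Mb;\Lambda)\neq0\}=n-\min\{i\mid H_{i}(\Mb,\partial\Mb;\Lambda)\neq0\}.
\]
This number is at most the homotopy dimension of $M$.

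The \emph{$k$-fold fibrewise suspension} of a space $A$ over $M$ is the homotopy push-out
\[
J_{k}(A)=(M\times S^{k-1})\cup_{A\times S^{k-1}}(A\times D^{k}).
\]
It is the boundary of the pair $(M,A)\times(D^{k},S^{k-1})$, so that
\[
H_{i}(M,J_{k}(A);\Lambda)=H_{i-k}(M,A;\Lambda).
\]
If $A$ is an open subset of $M$, we use the model $(M\times\R^{k})\sm((M\sm A)\times0)$.

\para{1.4.} Besides the basic constructions of surgery \cite{W2}, we use four known theorems.

(a) \emph{The $\pi$-$\pi$ theorem} \cite[Theorem 3.3]{W2}. Let $(P,A)$ be a finite simple Poincar\'e pair of dimension at least $6$, with $P$ and $A$ connected and $\pi_{1}A\cong\pi_{1}P$ by inclusion. Every degree one normal map to $(P,A)$ is normally bordant to a simple homotopy equivalence of pairs. Two normally bordant simple equivalences have diffeomorphic domains.

(b) \emph{Finding a boundary.} An open PL or smooth manifold of dimension at least $6$ is the interior of a compact one if it has finitely generated homology and finitely many ends, all simply connected \cite{BLL}. The same holds if it is properly homotopy equivalent to the interior of a compact manifold whose boundary is connected with free fundamental group $\Phi$. This follows from \cite{Si}, since $\widetilde K_{0}(\Z\Phi)=0$.

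(c) \emph{The proper Whitehead theorem} \cite{FTW}. Consider a proper map between finite dimensional, locally finite, one-ended complexes which is a homotopy equivalence. Suppose that there are cofinal sequences of neighbourhoods of infinity for which the inclusions and the map induce isomorphisms on $\pi_{1}$, and the map induces a pro-isomorphism on the homology of their universal covers. Then the map is a proper homotopy equivalence.

(d) \emph{The product theorem} \cite[Part I]{HM}. If $N$ is a PL manifold, every smoothing of $N\times\R$ is diffeomorphic to the product of $\R$ with a smoothing of $N$.

\section{Two counterexamples}

\noindent\textbf{2.1.} For $n\geq4$, Davis \cite{Da} constructed contractible open $n$-manifolds which cover closed manifolds and are not simply connected at infinity. They are not products $N\times\R$. Indeed, $N$ would be simply connected and one-ended, and van Kampen's theorem would make $N\times\R$ simply connected at infinity. So finiteness of the homotopy type cannot replace tameness.

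\para{2.2.} Let $\Mb$ be a non-trivial $h$-cobordism on a closed manifold $N$, with $n\geq6$. Its interior is diffeomorphic to $N\times\R$ \cite{St}, so $\Z$ acts properly on it. But $\Mb$ is not of the form $\Nb\times D^{1}$, because its boundary is disconnected and $\Nb$ would have to be closed. Here $\delta(M)=n-1$.

\section{The basic construction}

Let $G$ act properly on $M$, and let $E$ be a $k$-sheet in $G$. We proceed in four steps.

\para{3.1.} Fix a collar $\partial\Mb\times[0,\infty)$ of infinity in $M$, and let $K(t)$ be the complement of $\partial\Mb\times(t,\infty)$. We call the compact sets $gK(t)$ \emph{cores}. If $C\subseteq C'$ are cores, then the inclusion $M\sm C'\to M\sm C$ is a homotopy equivalence. This is clear if they are defined by the same $g$. In general, choose $C'\subseteq C''\subseteq C'''$, with $C''$ defined by the same element as $C$ and $C'''$ by the same element as $C'$, and use the two-out-of-six property.

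The continuity and the properness of the action give the following two facts.

(i) For all $t$ and $R$ there is $t'$ such that $g_{e}K(t)\subseteq g_{e'}K(t')$ whenever $d(e,e')\leq R$.

(ii) For all $t$ there is $R$ such that $g_{e}K(t)\cap g_{e'}K(t)=\emptyset$ whenever $d(e,e')>R$.

\para{3.2.} Let $E_{0}$ be a maximal $1$-separated subset of $E$. For $j\geq1$ define the \emph{tubes} and their complements by
\[
T_{j}=\bigcup_{e\in E_{0}}g_{e}K(j),\qquad A_{j}=M\sm T_{j},
\]
and put $T_{j}=\emptyset$ for $j\leq0$. By (ii) the union is locally finite. Hence $T_{j}$ is closed and lies in the interior of $T_{j+1}$.

\para{3.3.} \emph{There are a smooth map $h\colon M\to E$ and constants $R_{j}$ such that $d(h(x),e)\leq R_{j}$ for all $e\in E_{0}$ and $x\in g_{e}K(j)$.} In particular, $h$ is proper on each tube.

The open sets $g_{e}\Int K(j)\sm T_{j-2}$, with $e\in E_{0}$ and $j\geq1$, cover $M$. Triangulate $M$ so that the closed star of each vertex $v$ lies in one of them, with indices $e(v)$ and $j(v)$. Put $h(v)=e(v)$. Extend over the skeleta, giving the image of each simplex a diameter within $1$ of the infimum of the possible ones. If a simplex meets $g_{e}K(j)$, then its vertices satisfy $j(v)\leq j+1$. By (ii), $d(e(v),e)$ is then bounded in terms of $j$. By uniform contractibility and induction on the dimension, so is the diameter of the image of the simplex. Finally, replace $h$ by a smooth map within distance $1$.

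\para{3.4.} Consider the thickened graphs
\[
\Gamma(j,R)=\{(x,e)\in T_{j}\times E\mid d(h(x),e)\leq R\},\qquad\Gamma_{j}=\Gamma(j,0),
\]
and fix a regular value $e_{0}$ of $h$. \emph{For all $j$ and $R$ there is a closed set $S$, with $\Gamma(j,R)\subseteq S\subseteq\Gamma(j',R')$ for some $j'$ and $R'$, such that the inclusion}
\[
(M\sm C)\times e_{0}\longrightarrow(M\times E)\sm S
\]
\emph{is a homotopy equivalence for all large cores $C$.}

Triangulate $E$ with simplices of diameter at most $1$. For a simplex $\sigma$ let $\hat\sigma$ be its barycentre, and let $O_{\sigma}$ be the open star of $\hat\sigma$ in the barycentric subdivision. Put $C_{\sigma}=g_{\hat\sigma}K(t_{\dim\sigma})$. By (i) we can choose $t_{0}<\dots<t_{k}$, with $t_{0}$ as large as we wish, so that $C_{\sigma}\subseteq C_{\tau}$ whenever $\sigma$ is a face of $\tau$. Let $S$ be the complement of
\[
\bigcup_{\sigma}\,(M\sm C_{\sigma})\times O_{\sigma}.
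\]
The two required inclusions follow from (i) and 3.3 when $t_{0}$ is large. A non-empty finite intersection of the displayed open sets corresponds to a chain $\sigma_{0}<\dots<\sigma_{p}$, and it is the product of $M\sm C_{\sigma_{p}}$ with a contractible set. By 3.1, all inclusions between such intersections are homotopy equivalences. The nerve of the covering is the contractible space $E$. Therefore the inclusion of any member into the union is a homotopy equivalence, and the assertion follows.

\section{The boundary as a limit of fibrewise suspensions}

We keep the notation of Section 3 and put $N_{0}=h^{-1}(e_{0})$. If $k=1$, let $f=h-e_{0}$. If $k\geq2$, identify a coordinate disc centred at $e_{0}$ with $D^{k}$. Since $E$ is contractible, $E\sm\Int D^{k}$ retracts onto $S^{k-1}$. This gives a map $E\to D^{k}$, and we let $f$ be its composite with $h$. In both cases $f\colon M\to\R^{k}$ is transverse to $0$ and $f^{-1}(0)=N_{0}$. As $N_{0}\cap T_{j}$ is compact, for large cores $C$ we have compatible maps over $M$
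\[
\iota_{j}\colon\partial\Mb\simeq M\sm C\longrightarrow J_{k}(A_{j}),\qquad x\mapsto(x,f(x)).
\]

\begin{theorem}\label{susp}
\textup{(a)} The maps $\iota_{j}$ induce a pro-isomorphism on homology with coefficients in $\Lambda$. Equivalently, intersection with $N_{0}$ is a pro-isomorphism
\[
H_{i}(\Mb,\partial\Mb;\Lambda)\longrightarrow\{H_{i-k}(M,A_{j};\Lambda)\}.
\]

\textup{(b)} If $k=1$, they form an isomorphism in the pro-homotopy category.
\end{theorem}

\begin{proof}
(a) Choose sets $S_{1}\subseteq S_{2}\subseteq\cdots$ as in 3.4, cofinal with the thickened graphs. For a closed set $Y\subseteq M\times E$, duality in the oriented manifold $\widetilde M\times E$ gives
\[
H_{i}(M\times E,(M\times E)\sm Y;\Lambda)\cong\check H_{c}^{n+k-i}(\widetilde Y).
\]
For $Y=S_{p}$, the inclusion of the slice $M\times e_{0}$ identifies this group with $H_{i}(\Mb,\partial\Mb;\Lambda)$, by 3.4.

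The map $(x,e)\mapsto(x,h(x))$ is a proper retraction of $\Gamma(j,R)$ onto $\Gamma_{j}$. By uniform contractibility it is properly homotopic to the inclusion inside some $\Gamma(j,R')$, through maps preserving $x$. These maps lift to the covers. Hence restriction from $\{\widetilde S_{p}\}$ to $\{\widetilde\Gamma_{j}\}$ is a pro-isomorphism on $\check H_{c}^{*}$. Thus the slice induces a pro-isomorphism from $H_{i}(\Mb,\partial\Mb;\Lambda)$ to the tower
\[
H_{i}(M\times E,(M\times E)\sm\Gamma_{j};\Lambda)\cong H_{i-k}(M,A_{j};\Lambda),
\]
where we used the Thom isomorphism of the graph of $h$. The slice meets this graph transversally in $N_{0}$, so the composite is the cap product with the Thom class of $N_{0}$. Up to sign, the same cap product describes the map induced by $(\mathrm{id},f)$, followed by the Thom isomorphism of $M\times0\subseteq M\times\R^{k}$.

(b) The homeomorphism $(x,t)\mapsto(x,h(x)-t)$ identifies $(M\times\R)\sm\Gamma_{j}$ with $J_{1}(A_{j})$, and the slice with $\iota_{j}$. Choose $\Gamma_{j}\subseteq S\subseteq\Gamma(j',R)$ as in 3.4, and a continuous function $\mu\geq0$ on $M$ with zero set $T_{j'}$. On the complement of $\Gamma_{j'}$ consider the deformation
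\[
(x,t)\longmapsto\Bigl(x,\;t+\frac{sR\,(t-h(x))}{|t-h(x)|+\mu(x)}\Bigr),\qquad0\leq s\leq1 .
\]
It preserves the complement of $\Gamma(j',R)$ and ends inside it. That complement misses $S$ and contains $(M\sm C)\times e_{0}$ for large $C$. So the end of the deformation is a map $\rho\colon J_{1}(A_{j'})\to(M\times\R)\sm S\simeq\partial\Mb$ such that $\rho\,\iota_{j'}$ is homotopic to the identity and $\iota_{j}\rho$ is homotopic to the bonding map.
\end{proof}

The second part of the next statement is essentially due to Wright \cite{Wr}.

\begin{corollary}\label{free}
\textup{(a)} $\delta(M)\leq n-k$.

\textup{(b)} Each component of $\widetilde{\partial\Mb}$ has free fundamental group.

\textup{(c)} If $k=1$, $n\geq6$ and $\delta(M)=n-1$, then $M$ is diffeomorphic to $N\times\R$ with $N$ closed. If $k=1$ and $\delta(M)<n-1$, then no $A_{j}$ is empty.
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{susp}(a). For (b) we may take $k=1$, by Lemma 1.1.1. Then $\iota_{j}$ is injective on fundamental groups for large $j$. The components of $\widetilde{J_{1}(A_{j})}=\widetilde M\cup_{\widetilde A_{j}}\widetilde M$ have free fundamental groups by van Kampen's theorem, and subgroups of free groups are free.

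For (c), Theorem \ref{susp}(a) shows that $H_{1}(\Mb,\partial\Mb;\Lambda)\neq0$ exactly when some $A_{j}$ is empty. In that case $\partial\Mb\simeq M\times S^{0}$ over $M$, by Theorem \ref{susp}(b). So $\Mb$ is an $h$-cobordism, and its interior is a product \cite{St}.
\end{proof}

\section{The splitting for an arbitrary fundamental group}

When the tower $\{A_{j}\}$ has no homology in low degrees relative to $M$, it can be replaced by a single space.

\begin{lemma}\label{post}
Let $\{A_{j}\}$ be a tower of spaces over $M$, each homotopy equivalent to a complex of dimension at most $c$. Suppose that the towers $\{H_{i}(M,A_{j};\Lambda)\}$ are stable, and pro-zero for $i\leq2$. Then there are a fibration $A\to M$ with simply connected fibre and a map $A_{j_{0}}\to A$ over $M$ such that $\{H_{*}(A_{j};\Lambda)\}\to H_{*}(A;\Lambda)$ is a pro-isomorphism.
\end{lemma}

\begin{proof}
All homology is taken with coefficients in $\Lambda$. We construct fibrations $A^{q}\to M$ with simply connected fibres, and lifts $A_{j}\to A^{q}$ for large $j$, such that $\{H_{i}(A^{q},A_{j})\}$ is pro-zero for $i\leq q$. Start with $A^{2}=M$.

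Given $A^{q-1}$, the sequence of the triple $(M,A^{q-1},A_{j})$ shows that $\{H_{q}(A^{q-1},A_{j})\}$ is stable. Let $H$ be its limit. The universal coefficient spectral sequence gives
\[
\varinjlim_{j}H^{q}(A^{q-1},A_{j};H)=\operatorname{Hom}_{\Lambda}(H,H).
\]
A class corresponding to the identity defines a fibration $A^{q}\to A^{q-1}$ with fibre $K(H,q-1)$, together with a lift of $A_{j}$ for large $j$. The cover $\widetilde{A^{q-1}}$ is simply connected, and $H_{q}(K(H,q-1))=0$ because $q\geq3$. By the Serre spectral sequence, in degrees at most $q+1$ the homology of $(A^{q-1},A^{q})$ consists of $H$ in degree $q$. The map from $\{H_{q}(A^{q-1},A_{j})\}$ to this group is the given pro-isomorphism. The sequence of the triple $(A^{q-1},A^{q},A_{j})$ completes the induction.

Let $A$ be the inverse limit of the $A^{q}$, up to weak equivalence. Then $H_{i}(A)\cong\varprojlim H_{i}(A_{j})$, which vanishes for $i>c$. By obstruction theory the map $A_{j_{0}}\to A^{c+2}$ lifts to $A$, and the lift is a pro-isomorphism in degrees at most $c$. Hence it is one in all degrees.
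\end{proof}

\begin{theorem}\label{codim}
Let $M$ be a tame $n$-manifold, and let $l\geq1$ satisfy $n-l\geq6$ and $\delta(M)\leq n-l-3$. The following are equivalent.

\textup{(a)} Some locally compact group with a $k$-sheet, $k\geq l$, acts properly on $M$.

\textup{(b)} $\Z^{l}$ acts properly on $M$.

\textup{(c)} $\partial\Mb$ is homotopy equivalent over $M$ to $J_{l}(A)$, for a fibration $A\to M$ with simply connected fibre.

\textup{(d)} $\Mb$ is diffeomorphic to $\Nb\times D^{l}$, with corners rounded, for a compact smooth manifold $\Nb$.
\end{theorem}

\begin{proof}
Clearly (d) implies (b), and (b) implies (a).

Assume (a). Let $A_{j}'=J_{k-l}(A_{j})$, which is $A_{j}$ if $k=l$. Then $J_{l}(A_{j}')\simeq J_{k}(A_{j})$. By Theorem \ref{susp}, the tower $\{H_{i}(M,A_{j}';\Lambda)\}$ is pro-isomorphic to $H_{i+l}(\Mb,\partial\Mb;\Lambda)$, which vanishes for $i\leq2$. Lemma \ref{post} gives a fibration $A$ and a map
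\[
\partial\Mb\longrightarrow J_{l}(A'_{j_{0}})\longrightarrow J_{l}(A)
\]
over $M$, inducing an isomorphism on $\Lambda$-homology. The space $\widetilde{\partial\Mb}$ is connected and has $H_{1}=0$, so it is simply connected by Corollary \ref{free}(b). The space $\widetilde{J_{l}(A)}$ is also simply connected. Whitehead's theorem gives (c).

Assume (c). We have $\pi_{1}A=\pi$, and the $\Lambda$-chain complex of $(M,A)$ is equivalent to a shift of that of $(\Mb,\partial\Mb)$. So the chain complex of $\widetilde A$ is equivalent to a finite free one, and we may take $A$ to be a finite complex \cite{W1}. Let $P$ be the mapping cylinder of $A\to\Mb$. We obtain a homotopy equivalence
\[
\varphi\colon(\Mb,\partial\Mb)\longrightarrow(P,A)\times(D^{l},S^{l-1})
\]
which is simple on $\Mb$. Changing the simple homotopy type of $A$ by $\tau\in\mathrm{Wh}(\pi)$ changes the torsion on the boundary by $\pm\tau$. We may therefore assume that $\varphi$ is a simple equivalence of pairs. Simple Poincar\'e duality for the product pair now gives, by the K\"unneth isomorphism, simple Poincar\'e duality of dimension $n-l$ for $(P,A)$. Duality for $A$ follows because $\pi_{1}A=\pi_{1}P$.

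Let $\nu$ be the stable normal bundle of $\Mb$, regarded as a bundle over $P$. Multiplication by $D^{l}$ is an isomorphism of normal bordism groups
\[
\Omega_{n-l}(P,A;\nu)\cong\Omega_{n}\bigl((P,A)\times(D^{l},S^{l-1});\nu\bigr).
\]
The class of $\varphi$ corresponds to a degree one normal map to $(P,A)$. By 1.4(a) it is represented by a simple equivalence from a compact manifold $\Nb$. The product of this equivalence with $D^{l}$ is normally bordant to $\varphi$, so the second half of 1.4(a) gives (d).
\end{proof}

\noindent\textbf{Remark.} By Corollary \ref{free}(a), the hypothesis on $\delta(M)$ follows from (a) whenever $l\leq k-3$.

\section{A model for the factor}

In this section and the next, $M$ is simply connected, $n\geq8$, $k=1$ and $\delta(M)<n-1$. Put $d=n-1$.

By Theorem \ref{susp}, the towers $\{H_{i}(A_{j})\}$ are stable with finitely generated limits. For $i=0$ this implies that $\{\pi_{0}A_{j}\}$ is pro-isomorphic to a finite set, with $r\geq1$ elements by Corollary \ref{free}(c). We discard the components that do not come from the inverse limit and pass to a subsequence. Then each $A_{j}$ has $r$ components, and the bonding maps are bijective on components. The new tower is interleaved with the old one, so Theorem \ref{susp} remains valid. Each $M\sm A_{j}$ lies in a tube, and $\overline{A_{j+1}}\subseteq A_{j}$.

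Since $\varprojlim H_{1}(A_{j})$ may be non-zero, Lemma \ref{post} does not apply. We use a variant of the nilpotent tower of Bousfield and Kan \cite{BK}.

\begin{lemma}\label{tower}
After passing to a subsequence, there are a tower of finite complexes $\Mb=B_{0}\leftarrow B_{1}\leftarrow\cdots$ of bounded dimension and maps $A_{j}\to B_{j}$, compatible up to homotopy with the bonding maps and with $M\subseteq\Mb$, having the following properties. The maps $A_{j}\to B_{j}$ are bijective on components and induce a pro-isomorphism on homology. The maps $B_{j+1}\to B_{j}$ are surjective on the fundamental group of each component.
\end{lemma}

\begin{proof}
We treat the components separately, so assume that $r=1$. Suppose that $B$ is a connected complex with finite skeleta, receiving a map from $A_{j}$ for large $j$, with $H_{1}(B,A_{j})=0$. The towers $\{H_{q}(B,A_{j})\}$ are stable, with finitely generated limits $L_{q}$, and they are constant for $q>n+1$. For a large $j$ choose classes in $H^{q}(B,A_{j};L_{q})$ inducing retractions onto $L_{q}$. Let $B'$ be the homotopy fibre of the resulting map
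\[
B\longrightarrow\prod_{q\geq2}K(L_{q},q).
\]
Then $A_{j}$ lifts to $B'$, and the chosen classes vanish on $(B',A_{j})$. Hence the map of towers $\{H_{*}(B',A_{j})\}\to\{H_{*}(B,A_{j})\}$ is zero.

The fibre of $B'\to B$ is connected and of finite type. So $B'$ is equivalent to a complex with finite skeleta, and $\pi_{1}B'\to\pi_{1}B$ is onto. Moreover, $H_{2}(B,A_{j})$ maps onto $H_{2}(B,B')=L_{2}$, whence $H_{1}(B',A_{j})=0$. Starting from $B=\Mb$ and iterating, we obtain a tower with the required properties, except that its terms only have finite skeleta.

Now pass to the $2n$-skeleta and to cellular bonding maps. Only the homology in degree $2n$ needs attention. We may assume that $H_{2n}(B_{j+1})\to H_{2n}(B_{j})$ is zero before truncation. The $2n$-cycles of $B_{j+1}$ form a direct summand of the chain group and are sent to boundaries. Altering the bonding map on the $2n$-cells by attaching spheres of $(2n+1)$-cells of $B_{j}$, we make it vanish on these cycles.
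\end{proof}

Let $X$ be the mapping telescope of $B_{0}\leftarrow B_{1}\leftarrow\cdots$, and let $X_{j}\simeq B_{j}$ be its part from $B_{j}$ onwards. The complex $X$ is locally finite and finite dimensional, it has $r$ ends, and it deforms onto $\Mb$.

Choose $\lambda\colon M\to[0,\infty)$ with $\lambda\geq j$ on $A_{j+1}$ and $\lambda\leq j-1$ outside $A_{j}$. Then $x\mapsto(x,\lambda(x))$ maps $M$ to the telescope of $M\supseteq A_{1}\supseteq\cdots$, which in turn maps to $X$. The composite is a homotopy equivalence $\alpha\colon M\to X$. It sends $A_{j+1}$ into $X_{j}$, and it sends each tube into a compact set. Hence $(\alpha,f)\colon M\to X\times\R$ and $\alpha|N_{0}$ are proper. Put $[X]=\alpha_{*}[N_{0}]\in H_{d}^{lf}(X)$.

\begin{proposition}\label{model}
\textup{(a)} $(\alpha,f)\colon M\to X\times\R$ is a proper homotopy equivalence.

\textup{(b)} Cap product with $[X]$ gives isomorphisms $H_{c}^{d-i}(X)\to H_{i}(X)$ and pro-isomorphisms
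\[
H^{d-i}(X)\to\{H_{i}(X,X_{j})\},\qquad\{H_{c}^{d-i}(X_{j},B_{j})\}\to\{H_{i}(X_{j})\}.
\]

\textup{(c)} Let $Y$ be an oriented open $d$-manifold, and let $\beta\colon Y\to X$ be a proper map of degree one which is a homotopy equivalence. Then $\beta\times\mathrm{id}_{\R}$ is a proper homotopy equivalence.
\end{proposition}

\begin{proof}
(a) The end of $X\times\R$ is represented by the tower $\{J_{1}(B_{j})\}$, and the map induced at infinity is
\[
\partial\Mb\longrightarrow\{J_{1}(A_{j})\}\longrightarrow\{J_{1}(B_{j})\}.
\]
The first map is an equivalence by Theorem \ref{susp}(b). Since $M$ is simply connected, all spaces in the two towers have the same fundamental group $\Phi$, which is free of rank $r-1$. Their universal covers are trees of copies of $M$, joined along the components of $A_{j}$ or $B_{j}$. By Lemma \ref{tower} and the Mayer--Vietoris sequence, the second map is a pro-isomorphism on the homology of these covers. Apply 1.4(c).

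(b) The map $H^{d-i}(X)\to\{H_{i}(X,X_{j})\}$ is the duality isomorphism $H^{d-i}(M)\cong H_{i+1}(\Mb,\partial\Mb)$, followed by the pro-isomorphisms of Theorem \ref{susp}(a) and Lemma \ref{tower}. It is induced by maps of finite free chain complexes. Their transposes give, in the direct limit, an isomorphism $H_{c}^{d-i}(X)\to H_{i}(X)$. The remaining assertion follows from the five lemma.

(c) Let $Y_{j}=\beta^{-1}(X_{j})$, where we assume transversality. As $Y$ has finite homotopy type, the cohomology of a compact exhaustion of $Y$ is pro-isomorphic to $H^{*}(Y)$. By duality, $H^{d-i}(Y)\to\{H_{i}(Y,Y_{j})\}$ is a pro-isomorphism. Part (b) and the five lemma show that $\{H_{*}(Y_{j})\}\to\{H_{*}(X_{j})\}$ is a pro-isomorphism. In particular $\beta$ is bijective on ends, and the argument for (a) applies.
\end{proof}

\section{The splitting of simply connected manifolds}

It remains to realize the model $X$ by a manifold. The complex $X$ satisfies duality only with integer coefficients, while its ends may have large fundamental groups. Thus Whitney discs need not exist near infinity, and we shall avoid them. We first set up three tools.

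\para{Infinite matrices.} Following \cite{FW} and \cite{Ta}, we record locally finite chains by a ring. Let $I=\mathbb{N}\times\{1,\dots,r\}$. Let $\cR$ be the ring of integer $I\times I$ matrices having finitely many non-zero entries in each row, in each column, and outside the $r$ diagonal blocks. Its involution is transposition.

Clearly $\cR^{2}\cong\cR$ as modules. The quotient of $\cR$ by the ideal of finite matrices is a product of $r$ suspension rings of $\Z$, each with $K_{0}=K_{-1}(\Z)=0$ \cite{Wag}. Omitting one index from $I$ does not change the module $\cR$, so the finite idempotents have class zero. Hence $K_{0}(\cR)=0$, and $P\oplus\cR\cong\cR$ for every finitely generated projective module $P$.

Let $Y$ be a locally finite complex with a proper map to $X$. By a \emph{family} of chains, cochains or spheres in $Y$ we mean a collection $(c_{a})_{a\in I}$, each with compact support, such that $c_{(p,\omega)}$ tends to the $\omega$-th end of $X$ as $p\to\infty$. The families of cellular chains form a finite complex $C_{*}(Y;\cR)$ of finitely generated projective $\cR$-modules. Its dual consists of the families of cochains. Its homology is a filtered colimit of products of ordinary homology groups of $Y$ and of the preimages of the components of the $X_{j}$.

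By Proposition \ref{model}(b), therefore, $X$ satisfies Poincar\'e duality over $\cR$. So does every oriented open PL manifold over $X$. For a proper degree one map $Y\to X$, the kernels
\[
K_{i}(Y)=H_{i+1}(X,Y;\cR)
\]
consequently split off and satisfy duality as in \cite[\S2]{W2}.

\para{Normal maps.} From now on manifolds and bundles are PL. A \emph{normal map} is a proper degree one map $Y\to X$ from an open $d$-manifold, covered by a map from its stable normal bundle to a bundle over $X$. Multiplying by $\R$ and using Proposition \ref{model}(a), we get a proper normal map to $M$. Let $\eta(Y)\in[M,F/PL]$ be its normal invariant. It depends only on the proper normal bordism class of $Y$.

The hypersurface $N_{0}$ is a normal map with $\eta(N_{0})=0$. Indeed,
\[
\{(x,t,s)\in M\times\R\times[0,1]\mid f(x)=st\}
\]
is a framed hypersurface, and $(x,t,s)\mapsto(\alpha(x),t)$ makes it a proper normal bordism from $N_{0}\times\R$ to $M$.

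Let $m=\lfloor d/2\rfloor\geq3$. Make $N_{0}\to X$ transverse to the middle levels of the mapping cylinders in $X$. By surgery \cite[Theorem 1.2]{W2}, make the maps to these levels $(m-1)$-connected. Then make the maps of the compact pieces between them $m$-connected, keeping their boundaries fixed. We obtain a normal map $Y\to X$ with $\eta(Y)=0$ which is $m$-connected, also over each neighbourhood of infinity bounded by such a level. Up to proper homotopy, $X$ is obtained from $Y$ by attaching a locally finite collection of cells of dimension at least $m+1$. We keep this meaning of $Y$.

Since $\partial\Mb$ is connected, $M$ has the homotopy type of an $(n-2)$-complex. Let $\cN\subseteq[M,F/PL]$ be the image of $H^{n-2}(M;\pi_{n-2}(F/PL))$, i.e., the set of classes that are trivial on the $(n-3)$-skeleton.

\para{Sums along a tree.} By a \emph{tree} we mean a properly embedded union of $r$ rays with a common origin, one tending to each end. Let $V\subseteq Y$ be a regular neighbourhood of a tree. Then $\partial V$ is $S^{d-1}$ with $r$ points removed.

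This manifold can be recognized as follows. \emph{A simply connected open $(d-1)$-manifold with $r$ simply connected ends and with $H_{i}=0$ for $0<i<d-2$ is PL homeomorphic to $\partial V$.} Indeed, by 1.4(b) it is the interior of a compact manifold. By duality the boundary components are homotopy spheres, hence spheres. Capping them off gives a homotopy sphere again.

Let $\Sigma$ be a stably framed $d$-manifold with boundary $\partial V$, such that $\partial\Sigma\subseteq\Sigma$ is bijective on ends. Put
\[
Y\#\Sigma=(Y\sm\Int V)\cup\Sigma.
\]
The identity of the boundary extends to a proper map $\Sigma\to V$. This gives a proper normal map $Y\#\Sigma\to Y$ whose normal invariant factors through $V/\partial V$, a wedge of $(d-1)$-spheres up to homotopy. The kernels of $Y\to X$ lie in degrees $m$ and $m+1$, so $H^{d-1}(X)\to H^{d-1}(Y)$ is bijective with all coefficients. The invariant is therefore pulled back from a class $\zeta\in\cN$. Hence \emph{$Y\#\Sigma\to X$ is a normal map with $\eta(Y\#\Sigma)=\zeta\in\cN$.}

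\begin{proposition}\label{surgery}
There is a normal map $N\to X$ which is a homotopy equivalence and satisfies $\eta(N)\in\cN$.
\end{proposition}

\begin{proof}
\emph{Case 1: $d=2m$.} We shall delete the kernel instead of doing surgery on it.

The only non-zero kernel is $K_{m}(Y)$. It is finitely generated and projective, and its intersection form is non-singular. After connected sum with a family of copies of $S^{m}\times S^{m}$, it is free of rank one. The form is then an invertible matrix $\psi+(-1)^{m}\psi^{t}\in\cR$.

Attach a family of $m$-handles to a copy of $V$ so as to obtain a stably framed plumbing $\Sigma$ with the negative of this intersection matrix. As the matrix is invertible and $m\geq4$, the boundary of $\Sigma$ satisfies the recognition criterion. Put $Y'=Y\#\Sigma$. The form on $K_{m}(Y')$ is the sum of an even form and its negative, so it is hyperbolic. Thus $K_{m}(Y')$ has a basis consisting of two families of immersed spheres $(x_{a})$ and $(y_{a})$, in which spheres with different indices have intersection number zero. These spheres come with locally finite null-homotopies in $X$. Spheres belonging to different ends meet in only finitely many points altogether. Since $Y'$ is simply connected, finitely many Whitney moves remove these points.

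For each end $\omega$ choose a proper ray tending to it, and join the spheres of that end to the ray by a locally finite set of arcs. Up to proper homotopy, the union is a ray carrying the spheres and one loop for each double point. By Lemma \ref{tower}, the fundamental groups of the neighbourhoods of $\omega$ in $Y'$ form a surjective tower. Hence each loop can be pushed to infinity along the ray, and these proper homotopies can be chosen to form a locally finite collection. Each is a map of a half-plane. By general position their interiors are embedded, and are disjoint from each other and from all spheres, arcs and rays.

Let $Z$ be the union of all the rays, arcs, spheres and half-planes. It is a closed subpolyhedron with $r$ components. The rays have no locally finite homology, and the half-planes cancel the loops. So $H_{*}^{lf}(Z)$ is the direct product of infinite cyclic groups generated by the $x_{a}$ and $y_{a}$. Locally finite chains are obtained from $C_{*}(\,\cdot\,;\cR)$ by tensoring with the right module $\Z^{I}$. The splitting of the kernel therefore gives
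\[
H_{*}^{lf}(Y')=H^{d-*}(X)\oplus H_{*}^{lf}(Z).
\]
Put $N=Y'\sm Z$. By duality $H^{*}(N)=H_{d-*}^{lf}(Y',Z)$, so $H^{*}(X)\to H^{*}(N)$ is bijective. An isomorphism on integral cohomology is one on homology. Moreover, $N$ is simply connected, because $Z$ has codimension at least three. Hence $N\to X$ is a homotopy equivalence.

We still have to make this map proper. The map $Z\to X$ extends properly over the complex obtained by filling the spheres. Up to proper homotopy, each component of that complex is a ray $[0,\infty)$ with cylinders $S^{1}\times[t_{i},\infty)$ attached along it in a locally finite way. Translation pushes such a complex to infinity. So $Z\to X$ extends to a proper map $\Theta\colon Z\times[0,\infty)\to X$.

Let $\rho$ be the retraction of a regular neighbourhood $O$ onto $Z$. We may assume that $O\to X$ factors through $\rho$. Choose a continuous function $u\colon Y'\times[0,1]\to[0,\infty]$, supported in $\Int O\times(0,1]$ and infinite exactly on $Z\times[\frac12,1]$. Over $O$ replace the map to $X$ by $(y,s)\mapsto\Theta(\rho(y),u(y,s))$. This makes
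\[
(Y'\times[0,1])\sm(Z\times[\tfrac12,1])
\]
a proper normal bordism from $Y'$ to $N$, and it does not change the ordinary homotopy class of $N\to X$. Thus $\eta(N)=\eta(Y')\in\cN$.

\medskip
\emph{Case 2: $d=2m+1$.} As in odd dimensional homology surgery \cite[\S2]{CS}, we shall work on the boundary of a handlebody, which is simply connected at infinity.

Represent the attaching maps of the $(m+1)$-cells of $(X,Y)$, together with trivial spheres, by a family of disjoint framed embeddings of $S^{m}\times D^{m+1}$. Join them to a neighbourhood of a tree to form a handlebody $U$. We may assume that on a neighbourhood $U^{+}$ of $U$ the map to $X$ factors through a proper retraction onto the tree. Then $U$ is stably framed, and $Q=H_{m}(\partial U;\cR)$ carries a hyperbolic quadratic form.

The $(m+2)$-cells of $(X,Y)$ give framed immersions of punctured $(m+1)$-spheres in $Y\sm\Int U$ with boundary in $\partial U$. Let $L\subseteq Q$ be generated by the families of their boundaries. This is the usual Lagrangian of odd dimensional surgery \cite[\S6]{W2}, \cite[\S2]{CS}: duality over $\cR$ shows that it is a direct summand equal to its annihilator, and the quadratic form vanishes on it because the generators bound framed immersions. By construction, $L$ maps to zero in $K_{m}(Y\sm\Int U)$. Adding a further trivial family to $U$, we make $L$ free.

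Choose a complementary Lagrangian $L'$. The manifold $\partial U$ has dimension $2m\geq6$, and it and its ends are $(m-1)$-connected. By the Hurewicz theorem and locally finite Whitney moves, a basis of $L'$ is represented by a family of disjoint framed embedded spheres. Attach $(m+1)$-handles to $U$ along them. The result is a stably framed manifold $\Sigma$ whose boundary satisfies the recognition criterion.

Take $V$ inside $U^{+}\sm U$ and form $Y'=Y\#(-\Sigma)$. It contains disjoint copies of $U$ and $-U$. The class $\zeta$ factors through a wedge of $(d-1)$-spheres, so it is canonically trivial on these handlebodies of homotopy dimension $m$, and their framings are unchanged. Join them by a thickened strip, the product of a tree with an interval, running between the two copies of a tree in $\partial U$. Call the union $U_{2}$. If $\Delta$ is a regular neighbourhood of that tree in $\partial U$, and $P=\partial U\sm\Int\Delta$, then
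\[
U_{2}\cong U\cup_{\Delta}(-U),\qquad\partial(U\times[0,1])=U_{2}\cup(P\times[0,1]).
\]
Let $N$ be obtained from $Y'$ by replacing $U_{2}$ with $P\times[0,1]$. The framed manifold $U\times[0,1]$ maps properly to the tree and provides a proper normal bordism from $Y'$ to $N$. Hence $\eta(N)\in\cN$.

By general position, $N$ is simply connected and $K_{i}(N)=0$ for $i<m$. The cores of $U$ and $-U$ generate $K_{m}(Y')$. Therefore $H_{m}(\partial U_{2};\cR)=Q\oplus Q$ generates $K_{m}(Y'\sm\Int U_{2})$, and hence $K_{m}(N)$. In the latter module $L\oplus0$ vanishes by the definition of $L$, and $0\oplus L'$ vanishes because of the handles of $\Sigma$. The elements $(z,-z)$ vanish because of $P\times[0,1]$. Since $L+L'=Q$, these elements generate $Q\oplus Q$. So $K_{m}(N)=0$, and by duality all kernels vanish. Thus $N\to X$ is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{rigid}
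Let $W$ be a compact PL manifold, and let $(W,\partial W)\to(\Mb,\partial\Mb)$ be a homotopy equivalence whose normal invariant lies in $\cN$. Then $W$ is PL homeomorphic to $\Mb$.
\end{lemma}

\begin{proof}
The group $\Phi=\pi_{1}\partial\Mb$ is free, so Whitehead torsion plays no role. By Cappell's computation \cite{Ca}, the assembly map for $\Phi$ is an isomorphism. The relative surgery groups are therefore
\[
L_{q}(\Phi\to1)\cong H_{2}(\mathrm{pt},B\Phi;L_{q-2}(\Z))=H_{1}(\Phi)\otimes L_{q-2}(\Z).
\]
For $i=0,1$ we have $\pi_{n-2+i}(F/PL)=L_{n-2+i}(\Z)$. Consider the composite
\[
H^{n-2}(\Mb;L_{n-2+i}(\Z))\longrightarrow[\Sigma^{i}\Mb_{+},F/PL]\longrightarrow L_{n+i}(\Phi\to1),
\]
whose second map is the surgery obstruction. The surgery obstruction is Poincar\'e duality followed by assembly \cite{Ra}. So the composite is induced by the isomorphisms
\[
H^{n-2}(\Mb)\cong H_{2}(\Mb,\partial\Mb)\cong H_{1}(\partial\Mb)=H_{1}(\Phi),
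\]
and it is bijective.

A homotopy equivalence has surgery obstruction zero, so the case $i=0$ shows that our normal invariant is trivial. The case $i=1$ shows that $L_{n+1}(\Phi\to1)$ acts trivially on the structure set. The surgery exact sequence \cite[\S10]{W2} finishes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a simply connected tame manifold of dimension $n\geq8$. Some locally compact group that is not locally elliptic acts properly on $M$ if and only if $M$ is diffeomorphic to $N\times\R$ for a smooth manifold $N$.
\end{theorem}

\begin{proof}
The group $\R$ acts properly on $N\times\R$. Conversely, given the action, choose a $1$-sheet by Lemma 1.1.1. By Corollary \ref{free} we may assume that $\delta(M)<n-1$, so that the preceding results apply.

Take $N$ from Proposition \ref{surgery}. By Proposition \ref{model}(a) and (c), there is a proper homotopy equivalence $N\times\R\to M$, and its normal invariant lies in $\cN$. By 1.4(b), $N\times\R$ is the interior of a compact PL manifold $W$. Using collars, the equivalence becomes a homotopy equivalence $(W,\partial W)\to(\Mb,\partial\Mb)$ with the same normal invariant. By Lemma \ref{rigid}, $N\times\R$ is PL homeomorphic to $M$. The smooth structure of $M$ is thus a smoothing of $N\times\R$, and 1.4(d) completes the proof.
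\end{proof}

\section{An application}

We conclude with the problem of deciding which open manifolds are infinite covering spaces, studied in \cite{Wr} and \cite{GG}.

\begin{theorem}\label{app}
Let $M$ be a tame manifold of dimension $n\geq8$. Assume that $M$ is simply connected, or that $\delta(M)\notin\{n-3,n-2\}$. The following are equivalent.

\textup{(a)} $M$ is a regular covering space of a topological manifold, with a deck group that is not locally finite.

\textup{(b)} Some infinite finitely generated group acts properly discontinuously on $M$ by homeomorphisms.

\textup{(c)} $M$ is diffeomorphic to $N\times\R$ for a smooth manifold $N$.

\textup{(d)} $M$ is an infinite cyclic covering space of a smooth manifold, with smooth deck transformations.
\end{theorem}

\begin{proof}
A deck group acts properly when the base is Hausdorff. So (a) gives (b), on passing to an infinite finitely generated subgroup. Assume (b). If $M$ is simply connected, (c) is Theorem \ref{main}. Otherwise, by Lemma 1.1.1 and Corollary \ref{free}(a), either $\delta(M)=n-1$ or $\delta(M)\leq n-4$. Then (c) follows from Corollary \ref{free}(c) or from Theorem \ref{codim} with $l=1$, respectively. The covering $N\times\R\to N\times S^{1}$ shows that (c) implies (d), and (d) implies (a) trivially.
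\end{proof}

The group in (b) need not contain an element of infinite order. On these manifolds, therefore, even a properly discontinuous action of an infinite finitely generated torsion group forces the existence of a smooth, free and proper flow.

\end{document}
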